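\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\block}{\texttt{block}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\go}{\mathtt{go}}
\newcommand{\lp}{\mathtt{loop}}
\newcommand{\stp}{\mathit{step}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\blk}{\mathit{blocked}}
\newcommand{\rdy}{\mathit{ready}}
\newcommand{\F}{^{\mathsf f}}
\newcommand{\Lf}{^{\mathsf l}}
\newcommand{\Ct}{^{\mathsf c}}
\newcommand{\Pcut}{P^{\mathrm{cut}}}
\newcommand{\Pcnt}{P^{\#}}

\title{An Exact Reduction of Termination with \block\ Declarations\\
to Left-to-Right Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
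Smaus, Hill and King showed that a \emph{well fed} logic program with
\block\ declarations terminates under left-based derivations, their
model of Prolog's selection rule, if a reordering of the program
terminates from left to right. We turn this reduction into an
equivalence and remove its hypotheses. Every program is translated,
clause by clause, into a definite program that terminates from left to
right if and only if all left-based derivations of the original are
finite. For a class of moded programs that includes the well fed ones,
the translation consists of copies of the original clauses, a constant
for missing output, and a counter driven by one new recursive clause.
Without the counter, it gives a sufficient condition that is still
strictly more general than the earlier one. We also show that an exact
translation which is uniform in the definitions of built-ins must
introduce a new recursion.
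\end{abstract}

\section{Introduction}
A Prolog system with \block\ declarations runs a query from left to
right, but suspends atoms whose arguments are not yet instantiated and
wakes them when the bindings arrive. Waking affects termination in two
opposite ways. A consumer may loop on an incomplete input, and a test
may stop a generator that would otherwise run for ever.

Smaus, Hill and King~\cite{SHK} model this behaviour by
\emph{left-based} derivations. Their main theorem reduces termination
of these derivations to termination of LD-derivations, for which many
techniques exist. The program must satisfy conditions on modes, types
and \block\ declarations, and any atom placed before one of its
producers must terminate under every delay-respecting selection rule.
Even then the reduction is only sufficient, since it runs each generator
before its tests. Later work found necessary and sufficient criteria for
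input-consuming derivations and some of their
refinements~\cite{BER,BERS,S04}. These criteria do not use the priority
of woken atoms either, so they too cannot show that a test stops a
generator.

In this paper we give a reduction to LD-termination with three
properties.

(a) It is \emph{exact}. All left-based derivations of a program $P$ and
a query are finite if and only if the translated program $\Pcnt$
LD-terminates (Thm.~\ref{main}). We know of no earlier criterion that is
necessary and sufficient for left-based derivations.

(b) It has \emph{no hypotheses} on modes, types, robustness or the
order of atoms (Thm.~\ref{general}).

(c) It \emph{keeps the structure} of the program. Some exact reduction
can always be obtained by writing an interpreter, but this does not help
to prove termination. In our translation, each predicate has three
copies, and the calls between the copies follow the calls of $P$. For
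moded programs, including those covered by the main theorem
of~\cite{SHK}, the copies work on the terms of $P$ and one extra
constant.

The key observation is that the history of a left-based derivation can
be forgotten, except for a single moment: the step that reaches furthest
to the right. The translation therefore needs just two copies of each
argument, one for that moment and one for the end of the derivation.

The program $\Pcnt$ also has a step counter, which is raised by one new
recursive clause. If the counter is omitted, we obtain a sufficient
condition that strictly extends the main theorem of~\cite{SHK}
(Thm.~\ref{nocounter}). One might hope for an exact translation that,
like a reordering, adds no recursion. Theorem~\ref{lower} rules this out
for translations that treat the facts defining built-ins uniformly.

Section~\ref{prelims} fixes the notation and recalls the earlier
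theorem. Section~\ref{trees} characterises left-based derivations, and
Section~\ref{reduction} derives the reduction. Sections~\ref{moded}
and~\ref{unmoded} instantiate it for programs with and without modes.
Sections~\ref{related} and~\ref{discussion} discuss related and future
work. The longer proofs are in the Appendix.

\section{Basic Concepts and Notation}\label{prelims}

\subsection{Programs and Derivations}
We use the standard notions of logic programming~\cite{A97}. Programs
are finite unless stated otherwise, and derivations need not be maximal.
A program and query {\bf LD-terminate} if all derivations that always
select the leftmost atom are finite. Throughout, $P$ is a program and
$Q$ a query. We count $\go\leftarrow Q$ among the clauses of $P$, where
$\go$ is a new nullary predicate without \block\ declaration.

A \block\ declaration for $p/n$ is a set of atoms $p(b_1,\dots,b_n)$
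with each $b_i\in\{\texttt{?},\texttt{-}\}$. An atom is {\bf blocked} if,
for some member of this set, all its arguments marked \texttt{-} are
variables. Otherwise it is {\bf selectable}. Instances of a selectable
atom are selectable. A derivation is {\bf delay-respecting} if it
selects only selectable atoms.

Suppose a query in such a derivation has a prefix consisting of blocked
atoms. These atoms and all their descendants are called {\bf waiting}.
The derivation is {\bf left-based} if every step selects a waiting atom
or the leftmost selectable atom~\cite[Sec.~2.5]{SHK}.

\subsection{Modes}
A mode divides the argument positions of each predicate into input ($I$)
and output ($O$) positions. In $p(\vect s,\vect t)$, the inputs are
$\vect s$ and the outputs $\vect t$. A vector of terms is {\bf linear}
if no variable occurs in it twice. A term is {\bf flat} if it is a
variable or a function symbol applied to distinct variables. Let $\pi$
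be a permutation of $\{1,\dots,n\}$. The clause
\begin{equation}\label{clause}
p(\vect t_0,\vect s_{n+1})\leftarrow
p_1(\vect s_1,\vect t_1),\dots,p_n(\vect s_n,\vect t_n)
\end{equation}
is {\bf $\pi$-nicely moded} if $\vect t_1,\dots,\vect t_n$ is linear and
shares no variable with $\vect t_0$, and for $1\le i,j\le n$, a variable
of $\vect t_j$ occurs in $\vect s_i$ only if $\pi(j)<\pi(i)$. It is
{\bf $\pi$-simply moded} if moreover $\vect t_1,\dots,\vect t_n$ consists
of variables. It is {\bf input-linear} if $\vect t_0$ is linear.

Given a permutation for each clause, we obtain $P'$ and $Q'$ by sorting
each body according to its permutation. The {\bf data-flow order} on the
atoms of a derivation is the order they would have if $P'$ and $Q'$ were
used. A derivation is {\bf input-consuming} if each MGU can be chosen to
leave the input of the selected atom unchanged.

\subsection{Well Fed Programs}
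We call $P$ and $Q$ {\bf robustly typed} if, in the terminology
of~\cite{SHK}, they are permutation robustly typed and $P$ is
input-linear and has input selectability. A predicate is {\bf robust} if
all delay-respecting derivations of its robustly typed one-atom queries
are finite. We need only the following properties of robustly typed $P$
and $Q$ \cite[Secs.~3.4 and~5]{SHK}.
\begin{itemize}
\item[(R1)] The argument positions are divided into \emph{bound} and
\emph{free} ones. Each clause~(\ref{clause}) is $\pi$-nicely moded, and
$\vect t_0,\dots,\vect t_n$ is a linear vector of flat terms with
variables in the free positions. A variable that fills a bound position
of $\vect s_{n+1}$ also fills a bound position of
$\vect t_0,\dots,\vect t_n$.
\item[(R2)] Delay-respecting derivations are input-consuming. In each of
their non-empty queries, the first atom in data-flow order is
selectable.
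\item[(R3)] An infinite delay-respecting derivation resolves infinitely
many atoms whose predicates are not robust.
\end{itemize}
The $i$th atom of a body is in a {\bf safe position} if $\pi(j)<\pi(i)$
implies $j<i$. Robustly typed $P$ and $Q$ are {\bf well fed} if, for each
body atom that is not in a safe position, its predicate and all
predicates it depends on are robust. The result we strengthen is the
following.

\begin{theorem}[{\cite[Sec.~5.2]{SHK}}]\label{old}
If $P$ and $Q$ are well fed and $P'\cup\{Q'\}$ LD-terminates, then all
left-based derivations of $P\cup\{Q\}$ are finite.
\end{theorem}

\section{Left-based Derivations as Trees}\label{trees}
Whether an atom is waiting depends on all earlier queries. In this
section we remove that dependency. No modes are assumed.

An {\bf address} is a finite sequence of positive integers. Addresses
are ordered lexicographically by $<$, with a prefix before its
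extensions. A {\bf tree} is a finite prefix-closed set of addresses,
called {\bf nodes}, each carrying a clause. The clauses are renamed
apart, and the root $\varepsilon$ carries $\go\leftarrow Q$. If $u$
carries $h\leftarrow b_1,\dots,b_n$, we put $h_u=h$ and $a_{ui}=b_i$;
also $a_\varepsilon=\go$. The only possible children of $u$ are
$u1,\dots,un$, and $h_{ui}$ must have the predicate of $a_{ui}$. Those
$ui$ that are not nodes are the {\bf leaves}. Thus leaves stand for
unresolved atoms, and a node carrying a fact is not a leaf. We write
$S\subseteq T$ if the nodes of $S$ are nodes of $T$ with the same
clauses.

A tree $T$ is {\bf consistent} if its equations $a_u=h_u$ ($u\in T$)
have an MGU $\theta_T$. A leaf $u$ is then blocked or selectable
{\bf in $T$} according as $a_u\theta_T$ is. Up to renaming, a derivation
with $n$ steps is a chain of consistent trees
$\{\varepsilon\}=T_0\subset\dots\subset T_n$, each adding one node. Its
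$i$th query lists the atoms $a_u\theta_{T_i}$ at the leaves of $T_i$ in
the order $<$. A tree is {\bf feasible} if some delay-respecting
derivation ends in it, and {\bf reachable} if some left-based derivation
does.

\begin{lemma}\label{extend}
If $T$ is feasible and $S\subsetneq T$, then some node of $T$ is a
selectable leaf in $S$.
\end{lemma}
\begin{proof}
Take a delay-respecting derivation ending in $T$, and let $u$ be the
first node outside $S$ that it adds. Then $u$ is a selectable leaf in a
tree contained in $S$, and hence in $S$.
\end{proof}

A step is {\bf advancing} if the node it adds is greater than all
earlier nodes.

\begin{lemma}\label{advance}
A delay-respecting derivation is left-based if and only if each
advancing step selects the leftmost selectable leaf.
\end{lemma}
\begin{proof}
A leaf $u$ of $T_i$ is waiting exactly if, for some $j\le i$, a prefix
$u'$ of $u$ is a leaf of $T_j$ and all leaves $\le u'$ are blocked in
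$T_j$.

Suppose a waiting leaf $u$ is selected in $T_i$. Since $u$ is
selectable, $j<i$. The leaf $w$ selected in $T_j$ satisfies $w>u'$ and
does not extend $u'$, so $w>u$. Hence the step selecting $u$ is not
advancing. This proves ``only if''.

For ``if'', let $u$ be selected in $T_i$ by a step that is not
advancing. The greatest node $m$ of $T_i$ satisfies $m>u$, and it was
selected in some $T_j$, $j<i$, by an advancing step. So all leaves
$<m$ are blocked in $T_j$. The prefix of $u$ that is a leaf of $T_j$ is
among them, and therefore $u$ is waiting.
\end{proof}

The next theorem says that it is enough to inspect the last advancing
step.

\begin{theorem}\label{cut}
Let $T\ne\{\varepsilon\}$ be a tree with greatest node $v$. Then $T$ is
reachable if and only if $T$ is feasible and there is a feasible
$S\subseteq T$ such that $v$ is a leaf of $S$ and all leaves $<v$ are
blocked in $S$. Any such $S$ is reachable.
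\end{theorem}
\begin{proof}
If $T$ is reachable, let $S$ be the tree in which $v$ is selected, and
apply Lemma~\ref{advance}.

Conversely, we first construct a derivation ending in $S$ that always
selects the leftmost selectable leaf. Suppose it has arrived at
$U\subsetneq S$. By Lemma~\ref{extend}, some selectable leaf in $U$ is a
node of $S$, and so is $<v$. Hence the leftmost selectable leaf $w$ in
$U$ satisfies $w<v$. If $w$ were not a node of $S$, it would be a
selectable leaf in $S$, contrary to the assumption. So we can add $w$
with the clause it carries in $S$.

Having arrived at $S$, we find by Lemma~\ref{extend} a selectable leaf
that is a node of $T$. It is $\le v$, so it is $v$, and it is the
leftmost selectable leaf. We add it. By Lemma~\ref{extend} again, the
remaining nodes of $T$ can be added by delay-respecting steps, and none
of these is advancing. The derivation is left-based by
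Lemma~\ref{advance}.
\end{proof}

We call $v$ the {\bf cut}, $S$ the {\bf old} tree and $T$ the {\bf new}
tree. The two trees may be shown feasible independently, using any
convenient order of steps. In particular, we may use the data-flow
order.

\section{An Exact Reduction to LD-Termination}\label{reduction}

\subsection{Descriptions}
The translation needs a way of checking feasibility one clause at a
time. We state what is required here, and provide it in
Sections~\ref{moded} and~\ref{unmoded}. A {\bf guard} is a predicate
defined by a possibly infinite set of ground facts. Its arguments are
called {\bf labels}.

\begin{defi}[description]\label{description}
Suppose we are given a label $r$, a guard $\stp_C$ of arity $n+1$ for
each clause $C$ with $n$ body atoms, and unary guards
$\blk_p\subseteq\idle_p$ for each predicate $p$. A {\bf labelling} of a
tree is a map $\lambda$ from its nodes and leaves to labels such that
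$\lambda(\varepsilon)=r$, each node $u$ carrying $C$ satisfies
$\stp_C(\lambda(u),\lambda(u1),\dots,\lambda(un))$, and each leaf $u$
with predicate $p$ satisfies $\idle_p(\lambda(u))$. These data are a
{\bf description} of $P$ and $Q$ if the following hold.
\begin{itemize}
\item[(D1)] If $T$ has a labelling $\lambda$, then $T$ is feasible, and
a leaf $u$ with predicate $p$ is blocked in $T$ exactly if
$\blk_p(\lambda(u))$.
\item[(D2)] Every reachable tree has a labelling.
\end{itemize}
\end{defi}

\subsection{The Translation}
Each predicate $p$ has three copies. The copy $p\Ct$ is used on the path
to the cut, and $p\Lf$ to the left of that path. Both have an old label
$x$ and a new label $y$. The copy $p\F$ is used for atoms woken after
the cut has been resolved. These are free to proceed or to stop.

\begin{defi}[cut program]\label{cutprog}
Fix a description. For each predicate $p$, and each clause $C$ for $p$
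with body predicates $p_1,\dots,p_n$, the program $\Pcut$ has the
following clauses besides the facts for the guards. Here
$\vect x=x_0,\dots,x_n$ and $\vect y=y_0,\dots,y_n$, and there is one
clause (C1) for each $i\in\{1,\dots,n\}$.
\[
\begin{array}{lrcl}
\text{(F0)}&p\F(y)&\leftarrow&\idle_p(y).\\[2pt]
\text{(F1)}&p\F(y_0)&\leftarrow&\stp_C(\vect y),\
 p_1\F(y_1),\dots,p_n\F(y_n).\\[2pt]
\text{(L0)}&p\Lf(x,y)&\leftarrow&\blk_p(x),\ p\F(y).\\[2pt]
\text{(L1)}&p\Lf(x_0,y_0)&\leftarrow&\stp_C(\vect x),\stp_C(\vect y),\
 p_1\Lf(x_1,y_1),\dots,p_n\Lf(x_n,y_n).\\[2pt]
\text{(C0)}&p\Ct(x_0,y_0)&\leftarrow&\idle_p(x_0),\stp_C(\vect y),\
 \idle_{p_1}(y_1),\dots,\idle_{p_n}(y_n).\\[2pt]
\text{(C1)}&p\Ct(x_0,y_0)&\leftarrow&\stp_C(\vect x),\stp_C(\vect y),\
 \bigl(\idle_{p_j}(x_j),\idle_{p_j}(y_j)\bigr)_{j>i},\\[2pt]
&&&p_1\Lf(x_1,y_1),\dots,p_{i-1}\Lf(x_{i-1},y_{i-1}),\ p_i\Ct(x_i,y_i).
\end{array}
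\]
For $\go$ we keep only the clauses (C1). The atoms that follow the
guards may be put in any order. We write $G$ for $\go\Ct(r,r)$. The
clauses (F1), (L1), (C0) and (C1), except those for $\go$, are
{\bf counted}.
\end{defi}

By a {\bf proof} of a ground atom we mean a finite proof tree built from
ground instances of clauses.

\begin{lemma}\label{proofs}
For $n\ge1$, there is a left-based derivation of $P\cup\{Q\}$ with $n$
steps if and only if $G$ has a proof in $\Pcut$ with exactly $n$ uses of
counted clauses.
\end{lemma}
\begin{proof}
Consider a proof of $G$. Give each atom other than a guard the address
of the body atom of $P$ from which it was translated; the two such atoms
of (L0) have the same address. The uses of (C1) form a path from the
root, ending with a use of (C0) at an address $v\neq\varepsilon$. Let
$S$ consist of the addresses where (L1) or (C1) is used, and let $T$
contain in addition those where (F1) or (C0) is used. Then $v$ is the
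greatest node of $T$. The leaves of $S$ are $v$, the addresses where
(L0) is used, which are $<v$, and the addresses $uj$ with $j>i$ omitted
by (C1), which are $>v$. By the guards, the old labels form a labelling
of $S$ and the new labels a labelling of $T$. By (D1), both trees are
feasible and all leaves $<v$ are blocked in $S$. So $T$ is reachable by
Thm.~\ref{cut}. The number of uses of counted clauses is $|T|-1$.

Conversely, let $T$ be reachable with $|T|=n+1$, and take $S$ and $v$
from Thm.~\ref{cut}. Both trees have labellings by (D2). Use (C1) at the
proper prefixes of $v$, (C0) at $v$, and (L1) at the other nodes of $S$.
At each leaf $w<v$ of $S$ use (L0), whose guard holds by (D1). Continue
at and below $w$ with (F1) at the nodes of $T$ and (F0) at its leaves.
Since no node of $T$ is $>v$, the $\idle$ guards in (C0) and (C1) refer
to leaves, and so they hold. This is the required proof.
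\end{proof}

\begin{defi}[counting program]
The program $\Pcnt$ is obtained from $\Pcut$ by adding two arguments to
each atom other than a guard. A counted clause
$H\leftarrow\mathit{guards},B_1,\dots,B_m$ becomes
\[
H(s(k_0),k_m)\leftarrow\mathit{guards},\
B_1(k_0,k_1),\dots,B_m(k_{m-1},k_m),
\]
where only the new arguments are shown. The remaining clauses of
Def.~\ref{cutprog} are treated alike, with $k_0$ in place of $s(k_0)$.
Finally, we add the clause
\[
\lp(k)\leftarrow\go\Ct(r,r,k,0),\ \lp(s(k)).
\]
\end{defi}

We can now state the main theorem. Its third condition is boundedness in
the sense of Pedreschi and Ruggieri~\cite{PR}, applied to $\Pcut$. It is
the convenient form for proofs by hand.

\begin{theorem}\label{main}
For any description of $P$ and $Q$, the following are equivalent.
\begin{enumerate}
\item All left-based derivations of $P\cup\{Q\}$ are finite.
\item $\Pcnt\cup\{\lp(s(0))\}$ LD-terminates.
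\item There are a Herbrand model $M$ of $\Pcut$ and a map $|.|$ from
ground atoms to $\mathbb N\cup\{\infty\}$ with $|G|<\infty$, such that
for each ground clause instance
$H\leftarrow\mathit{guards},B_1,\dots,B_m$ with true guards,
$B_1,\dots,B_m\in M$ and $|H|<\infty$, we have $|H|>|B_i|$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
The left-based derivations are closed under prefixes and finitely
branching. By K\"onig's Lemma, (1) fails exactly if there are left-based
derivations of every length.

$(1)\Leftrightarrow(2)$. Consider an LD-derivation of
$G_n=\go\Ct(r,r,s^n(0),0)$. Whenever an atom other than a guard is
selected, its first counter is $s^{n-c}(0)$, where $c$ is the number of
counted clauses used so far. Thus at most $n$ counted clauses are used.
The uncounted clauses contain no recursion, so the derivation is finite.
It follows that $\lp(s(0))$ has an infinite LD-derivation exactly if
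$G_n$ succeeds for all $n\ge1$. By soundness and completeness of
LD-resolution, $G_n$ succeeds exactly if $G$ has a proof with $n$ uses
of counted clauses. Now apply Lemma~\ref{proofs}.

$(3)\Rightarrow(1)$. All atoms in a proof of $G$ belong to $M$. Ignoring
guards, the height of the proof is therefore at most $|G|$. So the sizes
of these proofs are bounded, and Lemma~\ref{proofs} gives (1).

$(1)\Rightarrow(3)$. Let $M$ be the least Herbrand model, and let $|A|$
be the supremum of the heights of the proofs of $A$, or $0$ if there is
none. The required decrease holds by construction. A branch of a proof
of $G$ uses at most three uncounted clauses apart from guards, so
$|G|<\infty$ by Lemma~\ref{proofs}.
\end{proof}

Built-ins are often modelled by infinitely many facts. The proof applies
to them unchanged, provided that each selected atom unifies with only
finitely many heads.

\section{Moded Programs}\label{moded}

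\subsection{The Plain Description}
For moded programs, the labels can be the atoms themselves, with a new
constant $\bot$ in place of each variable.

\begin{defi}[plain]
$P$ and $Q$ are {\bf plain} if each clause is input-linear and
$\pi$-simply moded for some $\pi$, and all left-based derivations of
$P\cup\{Q\}$ are input-consuming.
\end{defi}

This involves no types, safe positions or robustness. The next lemma
shows that it includes the setting of Thm.~\ref{old}. We shall use the
lemma tacitly when translating a robustly typed program.

\begin{lemma}\label{specialise}
Robustly typed $P$ and $Q$ can be made plain by specialising each
predicate to the finitely many flat patterns in its output positions.
This preserves the permutations, and it changes the derivations only in
notation. (\emph{Proof in the Appendix.})
\end{lemma}

Let $e^\bot$ be the result of replacing all variables of $e$ by $\bot$.
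A variable of a clause~(\ref{clause}) is {\bf loose} if it does not
occur in $\vect t_0,\dots,\vect t_n$. For a ground vector $\vect i$, let
$\rdy_p(\vect i)$ mean that $p(\vect i,\bot,\dots,\bot)$ is selectable
when $\bot$ is read as a variable.

\begin{defi}[plain description]\label{plaindef}
Labels are ground atoms, and $r=\go$. The guard $\stp_C(A_0,\dots,A_n)$
holds if $A_0\leftarrow A_1,\dots,A_n$ is an instance of $C$ that maps
the loose variables to $\bot$, and the input of $A_0$ satisfies $\rdy$.
A label is $\idle$ if all its outputs are $\bot$. It is $\blk$ if, in
addition, its input does not satisfy $\rdy$.
\end{defi}

We write $\prec$ for the data-flow order on addresses. Thus a prefix
precedes its extensions, and $uiw\prec ujw'$ if $\pi(i)<\pi(j)$ for the
permutation of the clause at $u$.

\begin{lemma}\label{plain}
If $P$ and $Q$ are plain, then Def.~\ref{plaindef} gives a description.
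Moreover, adding the nodes of a labelled tree in the order $\prec$ is a
delay-respecting derivation. (\emph{Proof in the Appendix.})
\end{lemma}

So Thm.~\ref{main} applies to all plain programs. The guards $\stp_C$
and $\idle_p$ can be unfolded away, as they merely ask for an instance
of $C$ and for outputs $\bot$. What remains are the tests $\rdy_p$ and
$\blk_p$ on inputs. These are definable by finitely many non-recursive
clauses, using one fact per function symbol to express ``is not
$\bot$''. We pass the arguments of a label in place of the label, and
sort the atoms after the tests in data-flow order. In the rest of this
section, $\Pcut$ is this finite program. Its clauses are those of $P'$,
with doubled arguments and with some body atoms omitted.

\begin{figure}[ht]
\hrule\smallskip
\begin{verbatim}
:- block below(-,?).             :- block less(-,?), less(?,-).
below([],M).                     less(0,s(M)).
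below([X|Xs],M) :-               less(s(X),s(M)) :- less(X,M).
  less(X,M),
  below(Xs,M).                   from(N,[]).
                                 from(N,[N|Xs]) :- from(s(N),Xs).
\end{verbatim}
Mode: $\{\mathtt{below}(I,I),\ \mathtt{less}(I,I),\ \mathtt{from}(I,O)\}$
\caption{A test that stops its generator}\label{fig}
\smallskip\hrule
\end{figure}

\begin{example}\label{prune}
Consider Fig.~\ref{fig} with the query
$\mathtt{below}(\mathit{Xs},m),\ \mathtt{from}(0,\mathit{Xs})$, where
$m\ge1$ is a numeral. Program and query are plain. No reordering
LD-terminates, since either atom on its own has an infinite
LD-derivation. Moreover, selecting only \texttt{from} gives an infinite
derivation that is delay-respecting, input-consuming and local. Thus
neither Thm.~\ref{old} nor the criteria of~\cite{BER,BERS,MT,S04} show
termination.

Separating old from new arguments by a semicolon, the clauses of $\Pcut$
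for $\go\Ct$ and $\mathtt{from}\Ct$ are
\[
\begin{array}{l}
\go\Ct\leftarrow\mathtt{below}\Ct(\bot,m;\bot,m).\\
\go\Ct\leftarrow\mathtt{from}\Ct(0,L;0,L'),\
  \mathtt{below}\Lf(L,m;L',m).\\
\mathtt{from}\Ct(N,\bot;N',[\,]).\qquad
\mathtt{from}\Ct(N,\bot;N',[N'|\bot]).\\
\mathtt{from}\Ct(N,[N|L];N',[N'|L'])\leftarrow
  \mathtt{from}\Ct(s(N),L;s(N'),L').
\end{array}
\]
We verify condition~(3) of Thm.~\ref{main}. Let $\ell(t)$ be the list
length of $t$ and $d(t)$ its number of leading symbols $s$. Let $M$
contain all ground atoms other than guards, subject to four
restrictions:
\begin{itemize}
\item in $\mathtt{from}\Ct(x,l;x',l')$, there is a $k\ge0$ with
$l=[x,\dots,s^{k-1}(x)|\bot]$ and $\ell(l')\le k+1$;
\item in $\mathtt{less}\Lf(x,y;x',y')$, if $x$ and $y$ are numerals, then
$x<y$;
\item in $\mathtt{below}\Lf(l,y;l',y')$, if $y$ is a numeral, then all
elements of $l$ that are numerals are $<y$;
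\item in $\mathtt{below}\Ct(l,y;l',y')$, we have $l'\ne\bot$.
\end{itemize}
Together with the true guards, this is a model. In terms of the new
arguments, take the levels
\[
\begin{array}{c|c|c|c|c|c}
\mathtt{less}\F&\mathtt{less}\Lf&\mathtt{below}\F&\mathtt{below}\Lf&
\mathtt{from}\Ct&\go\Ct\\ \hline
d(y')&d(y')+1&\ell(l')+d(y')+1&\ell(l')+d(y')+2&\ell(l')&2m+4
\end{array}
\]
and $\infty$ elsewhere. Only the clauses for $\go\Ct$ need $M$. The body
of the first is not in $M$. If the body of the second is in $M$, then
$k\le m$, so $\ell(L')\le m+1$ and both body atoms have level at most
$2m+3$. Hence all left-based derivations are finite.
\end{example}

\subsection{Omitting the Counter}
The cut program can also be handed directly to a method for
LD-termination. The two parts of the next theorem together imply
Thm.~\ref{old}.

\begin{theorem}\label{nocounter}
\mbox{}
\begin{enumerate}
\item If $P$ and $Q$ are plain and $\Pcut\cup\{G\}$ LD-terminates, then
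all left-based derivations of $P\cup\{Q\}$ are finite.
\item If $P$ and $Q$ are well fed and $P'\cup\{Q'\}$ LD-terminates, then
$\Pcut\cup\{G\}$ LD-terminates.
\end{enumerate}
(\emph{Proof in the Appendix.})
\end{theorem}

\begin{example}
The first part is strictly more general than Thm.~\ref{old}. Take the
\texttt{permute} program of~\cite[Sec.~4]{SHK} and two facts:
\begin{verbatim}
:- block permute(-,-).           :- block delete(?,-,-).
permute([],[]).                  delete(X,[X|Z],Z).
permute([U|X],Y) :-              delete(X,[U|Y],[U|Z]) :-
  delete(U,Y,Z), permute(X,Z).     delete(X,Y,Z).
digit(0).                        digit(1).
\end{verbatim}
The mode is
$\{\mathtt{permute}(O,I),\mathtt{delete}(O,I,O),\mathtt{digit}(O)\}$.
The query \texttt{permute(V,[A,2]), digit(A)} is not well fed, because
its first atom is neither robust nor in a safe position. In $\Pcut$,
however, every call to a copy of \texttt{permute} or \texttt{delete} has
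nil-terminated lists as inputs. So the test in (L0) always fails, and
each recursive call shortens these lists. Hence $\Pcut\cup\{G\}$
LD-terminates.
\end{example}

\subsection{A New Recursion is Necessary}
In Ex.~\ref{prune}, $\Pcut\cup\{G\}$ does not LD-terminate. We now show
that this is not an accident of our translation. For bit sequences
$\alpha$ and $\beta$, let $P_{\alpha,\beta}$ consist of
\begin{verbatim}
:- block test(?,-).   :- block b(?,-).
gen(N,[B|Bs])  :- a(N,B), gen(s(N),Bs).
test(N,[B|Bs]) :- b(N,B), test(s(N),Bs).
\end{verbatim}
and two built-ins, defined by the facts $\mathtt a(s^k(0),\alpha_k)$ and
$\mathtt b(s^k(0),\beta_k)$ for $k\ge0$. Let $Q$ be
\texttt{test(0,Bs), gen(0,Bs)}. Every step on \texttt{gen} is advancing.
By Lemma~\ref{advance}, it can happen only after all earlier bits have
been produced and tested. So there is an infinite left-based derivation
exactly if $\alpha=\beta$.

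\begin{theorem}\label{lower}
Let $H$ be a query, $R$ a set of definite clauses, and $R_F$ a set of
definite clauses for each possible fact $F$ of \texttt a or \texttt b,
with finitely many predicates in all. Let $R_{\alpha,\beta}$ be the
union of $R$ and the sets $R_F$ for the facts of $P_{\alpha,\beta}$.
Suppose that for all computable $\alpha$ and $\beta$,
$R_{\alpha,\beta}\cup\{H\}$ LD-terminates exactly if all left-based
derivations of $P_{\alpha,\beta}\cup\{Q\}$ are finite.

Then for computable $\alpha$, some recursive predicate of
$R_{\alpha,\alpha}$ depends both on a predicate defined in the
translation of an \texttt a-fact and on one defined in the translation
of a \texttt b-fact.
\end{theorem}
\begin{proof}
Let $\zeta$ be an infinite LD-derivation of
$R_{\alpha,\alpha}\cup\{H\}$. Attribute each step to $R$ or to one set
$R_F$ containing the clause used. Every fact $F$ of $P_{\alpha,\alpha}$
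receives a step. Otherwise we could flip the bit in $F$, and $\zeta$
would remain an LD-derivation although the two sequences now differ.
Hence each built-in receives infinitely many steps.

By K\"onig's Lemma, the atoms resolved in $\zeta$ contain an infinite
chain of descendants. Some predicate $p$ occurs twice in this chain, and
so is recursive. Once an atom of the chain has been selected, every
later step of $\zeta$ resolves one of its descendants. Thus $p$ has the
stated property.
\end{proof}

No recursive predicate of $P_{\alpha,\beta}$ depends on both built-ins.
So reordering bodies, copying predicates, and adding arguments or tests
cannot by themselves give an exact translation of this family. The
programs $P_{\alpha,\beta}$ are plain, with the second positions of
\texttt{gen} and \texttt a as the only outputs. In their counting
programs, $\lp$ is the only predicate of the kind required by the
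theorem.

\section{Programs without Modes}\label{unmoded}
Without modes, an argument may be instantiated alternately by the caller
and by the called clause. We therefore let a label record what each side
has contributed at each time. In this section, atoms are taken up to
renaming, and labels are coded as ground terms.

For a clause $C=b_0\leftarrow b_1,\dots,b_n$ and $0\le j\le n$, put
$C_j(A_0,\dots,A_n)=b_j\theta$, where $\theta$ is an MGU of the
equations $b_i=A_i$ for $i\ne j$. Here $C$ and the $A_i$ are renamed
apart, and the value is undefined if there is no MGU. A {\bf history} is
an eventually constant sequence $A(0),A(1),\dots$ of atoms with the same
predicate. An atom is {\bf trivial} if its arguments are distinct
variables.

\begin{defi}[timed description]\label{timeddef}
A label is a triple $(\tau,D,U)$ of a time
$\tau\in\mathbb N\cup\{\infty\}$ and two histories. The label $r$ has
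time $0$ and both histories constantly $\go$. A label is $\idle$ if
$\tau=\infty$ and $U$ is constantly trivial. It is $\blk$ if, in
addition, the final value of $D$ is a blocked atom. The guard $\stp_C$
holds of $(\tau_i,D_i,U_i)_{0\le i\le n}$ if
\begin{enumerate}
\item $\tau_0$ is finite, $\tau_0<\tau_i$ for $i\ge1$, and $D_0(\tau_0)$
is selectable;
\item for $t\le\tau_0$, the atoms $U_0(t),D_1(t),\dots,D_n(t)$ are
trivial;
\item for $t>\tau_0$, we have $U_0(t)=C_0(\vect A)$ and
$D_j(t)=C_j(\vect A)$ for $j\ge1$, where
$\vect A=D_0(t),U_1(t),\dots,U_n(t)$.
\end{enumerate}
\end{defi}

Note that $\stp_C$ depends only on $C$ and the \block\ declaration of
its head.

\begin{lemma}\label{timed}
Definition~\ref{timeddef} gives a description of every program and
query. (\emph{Proof in the Appendix.})
\end{lemma}

\begin{theorem}\label{general}
Let $P$ be any program with \block\ declarations and $Q$ any query, and
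form $\Pcnt$ with the timed description. All left-based derivations of
$P\cup\{Q\}$ are finite if and only if $\Pcnt\cup\{\lp(s(0))\}$
LD-terminates. The guards can be implemented by finitely many definite
clauses so that this remains true.
\end{theorem}
\begin{proof}
The equivalence follows from Lemma~\ref{timed} and Thm.~\ref{main}.

For the last statement, let $c$ bound the number of occurrences of
function symbols in a clause. For a derivation with at most $n$ steps,
the labelling constructed in Lemma~\ref{timed} has finite times $\le n$
and histories constant from $n+1$ on. Its non-trivial atoms arise by
applying the MGU of equations between atoms of at most $n+1$ clauses.
Each non-variable subterm is then the image under this MGU of a
non-variable subterm of these clauses, and so the terms have depth at
most $c(n+1)$. Only finitely many labels meet these bounds, and the
guards are decidable.

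Now pass the argument $n$ of $\lp$ to all predicates. Let each guard
compute from $n$ the list of its facts within these bounds, and then
choose a member. The list can be computed by an LD-terminating definite
program that simulates a deterministic Turing machine. Each call $G_n$
in the proof of Thm.~\ref{main} still LD-terminates, and succeeds in the
same cases as before.
\end{proof}

\section{Related Work}\label{related}
Left-based derivations, and the idea of reducing their termination to
that of a program in data-flow order, are due to {\bf Smaus},
{\bf Hill} and {\bf King}~\cite{SHK}. They build on the mode conditions
of {\bf Apt} and {\bf Luitjes}~\cite{AL}. Our proof of
Thm.~\ref{nocounter}(2) uses their notions of safe position and
robustness. The proof of Thm.~\ref{main} does not.

{\bf Bossi}, {\bf Etalle} and {\bf Rossi}~\cite{BER} study termination
of all input-consuming derivations, and with {\bf Smaus}~\cite{BERS}
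they characterise it for simply moded programs. Their model of partial
derivations is the counterpart of our predicates $p\F$ in the plain
description, and Lemma~\ref{plain} is close to their results on
rearranging derivations. {\bf Smaus}~\cite{S04} extends the
characterisation to derivations whose selected atoms have a given
property, and to the local selection rules studied by {\bf Marchiori}
and {\bf Teusink}~\cite{MT}. Being left-based is not a property of the
selected atom: it requires \emph{other} atoms to be blocked.
Example~\ref{prune} depends on this difference. A survey of the classes
involved is given in~\cite{PRS}.

{\bf Naish}~\cite{N} encodes variables by extraneous function symbols
and adds clauses by which delayed atoms succeed. Our use of $\bot$ in
(F0) and (L0) follows this idea. His transformations describe floundered
answers rather than termination under a selection rule.
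{\bf Bruynooghe}, {\bf De Schreye} and {\bf Krekels}~\cite{BDK} compile
coroutining into left-to-right Prolog, starting from a finite
abstraction of the execution. We need no such abstraction, but we do not
aim at an efficient program.

{\bf Pedreschi} and {\bf Ruggieri}~\cite{PR} characterise the programs
with finitely many refutations by models and level mappings.
Condition~(3) of Thm.~\ref{main}, and the argument for it, come from
their work. They, like {\bf Martin} and {\bf King}~\cite{MK}, add
counters in order to enforce termination. We raise the counter without
bound in order to preserve non-termination.

Lemma~\ref{extend} is a form of the confluence that underlies the
closure-operator semantics of dynamic scheduling~\cite{FGMP}. The
histories of Section~\ref{unmoded} resemble the reactive sequences of
{\bf de Boer} and {\bf Palamidessi}~\cite{BP}. They are propagated by
the two passes familiar from acyclic joins~\cite{Y}.

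\section{Discussion and Future Work}\label{discussion}
We have shown that termination of left-based derivations reduces exactly
to LD-termination, by a translation that follows the clauses of the
program. Sections~\ref{trees}, \ref{reduction} and~\ref{unmoded} use
only that selectability is decidable and closed under instantiation.
They therefore also cover delay declarations that test for groundness or
inspect subterms.

The result is exact for the class of all left-based derivations, in
which woken atoms may run in any order. For an implementation that
produces only some of these derivations, our conditions are sufficient,
but they need not be necessary.

The timed description shows that modes are not needed in principle, but
it manipulates coded atoms and is not intended for automatic use. The
plain description is the one suited to a tool. Such a tool could try
$\Pcut$ first, and then look for argument size relations that bound the
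counter, as in Ex.~\ref{prune}. We have not implemented this, and it
remains to be seen how often existing analysers find such relations.

\appendix
\section{Proofs}

\begin{proof}[\bf Proof of Lemma~\ref{specialise}]
A \emph{pattern} for $p$ is a linear vector $\vect w$ of flat terms for
its output positions, with variables in the free positions and function
symbols from $P$ and $Q$. Up to renaming there are finitely many. If
$\vect z$ lists the variables of $\vect w$, we introduce a predicate
$p_{\vect w}$ and write $p_{\vect w}(\vect s,\vect z\sigma)$ for
$p(\vect s,\vect w\sigma)$. We declare the former blocked when the
latter is. This is again a \block\ declaration.

Let $C$ be a clause~(\ref{clause}) and $\vect w$ a pattern, renamed
apart, that unifies with $\vect s_{n+1}$. Whenever a variable $x$ fills
a position of $\vect s_{n+1}$ in which $\vect w$ has a term $f(\dots)$,
let $\nu$ map $x$ to $f$ applied to distinct fresh variables. By
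unifiability, $f$ is determined by $x$. As $\vect w$ is linear and flat,
$C\nu$ is the most general instance of $C$ whose head output is an
instance of $\vect w$.

By (R1), each such $x$ fills a bound position of
$\vect t_0,\dots,\vect t_n$ and occurs nowhere else in this vector. So
$(\vect t_0,\dots,\vect t_n)\nu$ is linear and flat, with variables in
the free positions. The fresh variables occur exactly where $x$ did, so
$C\nu$ is $\pi$-nicely moded. Write its head with $p_{\vect w}$ and its
$i$th body atom with the pattern $\vect t_i\nu$. The result is
input-linear and $\pi$-simply moded.

Resolving $p(\vect s,\vect w\sigma)$ with $C$ is possible exactly if it
is possible with $C\nu$, and the resolvents are variants. Hence the
derivations are the same up to notation, and the left-based ones are
input-consuming by (R2).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{plain}]
{\bf Part 1} ((D1) and the last statement). Let $\lambda$ be a labelling
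of $T$. We show the following by induction on the subtree at a node or
leaf $u$. Let $\lambda(u)=p(\vect i,\vect o)$, and let
$p(\vect s,\vect t)$ be an atom without $\bot$ such that
$\vect s^\bot=\vect i$ and $\vect t$ consists of distinct variables not
occurring in $\vect s$. Then the clauses of the subtree, renamed apart
from this atom and taken in the order $\prec$, give a delay-respecting
derivation of $p(\vect s,\vect t)$ with a substitution $\theta$ such that
\begin{itemize}
\item[(i)] $\theta$ binds only variables of $\vect t$ and of these
clauses, and introduces only variables of $\vect s$ and of these clauses;
\item[(ii)] $(\vect t\theta)^\bot=\vect o$;
\item[(iii)] the atom $b$ remaining at any leaf $w$ of the subtree
satisfies $b^\bot=\lambda(w)$.
\end{itemize}
If $u$ is a leaf, then $\vect o$ consists of $\bot$'s and the empty
derivation suffices.

Let $u$ carry a clause $C$ of the form~(\ref{clause}). The labels of $u$
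and its children form an instance $C\sigma$, where $\sigma$ maps the
loose variables to $\bot$. Since $\rdy_p(\vect i)$ holds,
$p(\vect s,\vect t)$ is selectable. The vector $\vect t_0$ is linear and
does not contain $\bot$, and $\vect t_0\sigma=\vect s^\bot$. Hence
$\vect s=\vect t_0\mu$ for a substitution $\mu$ on the variables $x$ of
$\vect t_0$ with $(x\mu)^\bot=x\sigma$. We resolve using the MGU
$\mu\cup\{\vect t\mapsto\vect s_{n+1}\mu\}$.

Now treat the body atoms in data-flow order. Call a variable of $C$
\emph{known} if it is loose, occurs in $\vect t_0$, or is an output of
an atom already treated. We maintain two properties. First, the current
value $e$ of each known variable $x$ satisfies $e^\bot=x\sigma$.
Secondly, the other variables of $C$ are unbound, and occur neither in
these values nor in the leaves obtained so far. Both hold initially. The
input of the next atom contains only known variables, so the induction
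hypothesis applies to it. By (i), its derivation changes no earlier
value or leaf. By (i) and (ii), the two properties are preserved. In the
end all variables are known, so
$(\vect t\theta)^\bot=\vect s_{n+1}\sigma=\vect o$, and (i) and (iii)
hold as well.

For $u=\varepsilon$ we obtain the required derivation, so $T$ is
feasible. By (iii), a leaf has a variable as an argument exactly where
its label has $\bot$. This gives (D1).

{\bf Part 2} (D2). Consider a left-based derivation ending in $T$. It is
input-consuming, and such steps preserve simple modedness of queries
(\cite[Lemma~30]{AL}; see also~\cite{BERS}). We apply this to the
queries in data-flow order. In each step, the output of the selected
atom therefore consists of distinct variables not occurring in its
input, and the MGU can be taken of the form
$\mu\cup\{\vect t\mapsto\vect s_{n+1}\mu\}$ above. It binds no output
variable of another leaf or of the new body. By induction, the outputs
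of leaves remain their original variables, and only variables in head
inputs or in outputs of resolved atoms are ever bound. In particular,
loose variables are never bound.

Put $\lambda(u)=(a_u\theta_T)^\bot$. The labels of leaves are $\idle$.
At a node carrying $C$, the labels form $(C\theta_T)^\bot$, which maps
the loose variables to $\bot$. When the node was selected, its atom was
selectable and had variables as outputs. Its input has only become more
instantiated since, so $\rdy$ holds.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{nocounter}]
{\bf Part 1.} The program $\Pcut$ is finite, so by K\"onig's Lemma the
LD-tree of $G$ is finite. Every proof of $G$ lifts to an LD-refutation
using the same clauses. Hence the sizes of the proofs are bounded, and
Lemma~\ref{proofs} applies.

{\bf Part 2.} Suppose $\zeta$ is an infinite LD-derivation of
$\Pcut\cup\{G\}$, and assign addresses as in Lemma~\ref{proofs}. Let $O$
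be the set of addresses where $\zeta$ uses (L1) or (C1), and let $N$
contain in addition those where it uses (F1) or (C0). The set $N$ is
infinite, and $\zeta$ visits it in the order $\prec$.

In a clause of $\Pcut$, the outputs of body atoms are distinct variables
not occurring in the head input. Each variable in a body input or in the
head output is supplied by the head input or by an earlier body output.
So selected atoms have ground inputs, and pending atoms have variables
as outputs. Since $\zeta$ is infinite, all tests selected in it succeed.

Stop $\zeta$ after the tests for the $k$th member of $N$, and bind all
pending outputs to $\bot$. The new arguments then label the tree formed
by the first $k$ members of $N$. If these all belong to $O$, the old
arguments label it too. By Lemma~\ref{plain}, adding the members of $N$
in the order $\prec$ is an infinite delay-respecting derivation $\xi$ of
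$P\cup\{Q\}$.

Call an address \emph{passed} if it is a node or leaf in $\xi$ and is
$\preceq$ some member of $N$. If all passed addresses were in $O$, then
$\xi$ would always select the first leaf in data-flow order. It would
give an infinite LD-derivation of $P'\cup\{Q'\}$. So there is a
$\prec$-least passed address $w\notin O$. The addresses $\prec w$ form a
finite tree $S\subseteq O$ whose first leaf in data-flow order is $w$.
By (R2), $w$ is selectable in $S$. By (D1) for the old arguments, the
test in (L0) cannot succeed at $w$. As the parent of $w$ is in $O$,
either $\zeta$ uses (C0) at $w$, or $w$ is omitted by a clause (C1). In
both cases, no member of $N$ is $>w$.

Now let $u\in N$ with $u\succ w$. Then $u<w$, and $u$ is not a prefix of
$w$. So $u=zi\cdots$ and $w=zj\cdots$, where $i<j$ and
$\pi(j)<\pi(i)$ for the clause at $z$. The $i$th atom of that clause is
not in a safe position. Since $P$ and $Q$ are well fed, the predicate at
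$u$ is robust. Thus $\xi$ resolves only finitely many non-robust atoms,
contradicting (R3).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{timed}]
Let $T$ be a tree with finite times $\tau_u$ on its nodes, increasing
along branches from $\tau_\varepsilon=0$, and with time $\infty$ on its
leaves. Fix $t\ge1$, and let $T^t$ be the tree of nodes with $\tau_u<t$.
For a node or leaf $u$ of $T^t$, let $E_u$ be the set of equations of
$T^t$ at proper extensions of $u$. Let $\bar E_u$ be the set of those at
addresses of which $u$ is not a prefix.

Compute the values $U_u(t)$ from the leaves upwards, and then the values
$D_u(t)$ from the root downwards, as prescribed by Def.~\ref{timeddef}.
We claim that
\begin{equation}\label{messages}
\begin{aligned}
U_u(t)&=h_u\,\mathrm{mgu}(E_u)&&\text{for nodes $u$ of $T^t$},\\
D_u(t)&=a_u\,\mathrm{mgu}(\bar E_u)&&\text{for nodes and leaves $u$ of $T^t$},
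\end{aligned}
\end{equation}
where one side is defined exactly if the other is. To see this, let $u$
be a node of $T^t$ carrying $C$. Put $K_0=\bar E_u\cup\{a_u=h_u\}$. For
$i\ge1$, put $K_i=E_{ui}\cup\{a_{ui}=h_{ui}\}$ if $ui\in T^t$, and
$K_i=\emptyset$ otherwise. In the latter case $U_{ui}(t)$ is trivial.
Then
\[
E_u=\bigcup_{i\ne0}K_i
\qquad\text{and}\qquad
\bar E_{uj}=\bigcup_{i\ne j}K_i .
\]
The pairs $(\bar E_u,a_u)$ and $(E_{ui},h_{ui})$ share no variables with
one another or with $C$. So we may solve their systems separately first,
and then unify the resulting atoms with the atoms of $C$. This is what
$C_0$ and $C_j$ do. Hence the first line of~(\ref{messages}) follows by
induction upwards, and the second by induction downwards. For a leaf $u$
of $T^t$, the set $\bar E_u$ contains all equations of $T^t$, and so
$D_u(t)=a_u\theta_{T^t}$.

For (D1), let $T$ be labelled. For large $t$ we have $T^t=T$, and
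$U_\varepsilon(t)$ is defined, so $T$ is consistent. A node
$u\ne\varepsilon$ is a leaf of $T^{\tau_u}$, and it is selectable there
because $D_u(\tau_u)$ is. Adding the nodes in order of time, with ties
broken arbitrarily, is therefore a delay-respecting derivation. For a
leaf $u$ of $T$, the final value of $D_u$ is $a_u\theta_T$, which gives
the statement about $\blk$.

For (D2), take a left-based derivation with $n$ steps that ends in $T$.
Let $\tau_u$ be the number of the step that adds $u$, with
$\tau_\varepsilon=0$ and time $\infty$ on the leaves. Define the
histories by Def.~\ref{timeddef}. Since $T$ is consistent, all values
exist by~(\ref{messages}), and they are constant for $t>n$. The atom
$D_u(\tau_u)$ is the one selected in step $\tau_u$, and so it is
selectable. Thus we have a labelling.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A97} K.~R. Apt. \emph{From Logic Programming to Prolog}.
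Prentice Hall, 1997.

\bibitem{AL} K.~R. Apt and I.~Luitjes. Verification of logic programs
with delay declarations. In \emph{Proc.\ AMAST'95}, LNCS 936. Springer,
1995.

\bibitem{BP} F.~S. de Boer and C.~Palamidessi. A fully abstract model
for concurrent constraint programming. In \emph{Proc.\ TAPSOFT'91},
LNCS 493. Springer, 1991.

\bibitem{BER} A.~Bossi, S.~Etalle and S.~Rossi. Properties of
input-consuming derivations. \emph{Theory and Practice of Logic
Programming} 2(2):125--154, 2002.

\bibitem{BERS} A.~Bossi, S.~Etalle, S.~Rossi and J.-G. Smaus.
Termination of simply moded logic programs with dynamic scheduling.
\emph{ACM Transactions on Computational Logic} 5(3), 2004. Earlier
version: arXiv:cs/0101022.

\bibitem{BDK} M.~Bruynooghe, D.~De Schreye and B.~Krekels. Compiling
control. \emph{Journal of Logic Programming} 6, 1989.

\bibitem{FGMP} M.~Falaschi, M.~Gabbrielli, K.~Marriott and
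C.~Palamidessi. Constraint logic programming with dynamic scheduling: a
semantics based on closure operators. \emph{Information and Computation}
137(1), 1997.

\bibitem{MT} E.~Marchiori and F.~Teusink. Termination of logic programs
with delay declarations. \emph{Journal of Logic Programming} 39, 1999.

\bibitem{MK} J.~C. Martin and A.~King. Generating efficient, terminating
logic programs. In \emph{Proc.\ TAPSOFT'97}, LNCS 1214. Springer, 1997.

\bibitem{N} L.~Naish. Transforming floundering into success.
\emph{Theory and Practice of Logic Programming} 14(2), 2014.
arXiv:1207.6816.

\bibitem{PR} D.~Pedreschi and S.~Ruggieri. Bounded nondeterminism of
logic programs. \emph{Annals of Mathematics and Artificial Intelligence}
42(4):313--343, 2004.

\bibitem{PRS} D.~Pedreschi, S.~Ruggieri and J.-G. Smaus. Classes of
terminating logic programs. \emph{Theory and Practice of Logic
Programming} 2(3):369--418, 2002.

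\bibitem{S04} J.-G. Smaus. Termination of logic programs using various
dynamic selection rules. In \emph{Proc.\ ICLP 2004}, LNCS 3132.
Springer, 2004. Also Technical Report 203, Universit\"at Freiburg.

\bibitem{SHK} J.-G. Smaus, P.~M. Hill and A.~King. Verifying termination
and error-freedom of logic programs with \block\ declarations.
\emph{Theory and Practice of Logic Programming} 1(4):447--486, 2001.
arXiv:cs/0006033.

\bibitem{Y} M.~Yannakakis. Algorithms for acyclic database schemes. In
\emph{Proc.\ VLDB}, 1981.
\end{thebibliography}

\end{document}
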